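# Residual Entropy, Short-Range Interactions and Instability of the Statistical Spin Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature free energy of the Hatsugai–Kohmoto model perturbed by an arbitrary finite-range, spin-rotation-invariant two-body interaction of small strength $\lambda$. The error is bounded rigorously, with the volume sent to infinity first, in every dimension and in both the metal and the insulator. At finite repulsion $U$, every such interaction removes the residual entropy, up to a part that vanishes with $\lambda$. This happens at $T\sim\lambda$ or at $T\sim\lambda^2$, depending on the exchange kernel. The statistical spin liquid ($U=\infty$) becomes a ferromagnet under on-site repulsion and, in a doped symmetric band, an odd-parity magnet under on-site attraction. At half filling, with $U$ finite and above twice the bandwidth, a weak on-site attraction leaves the model without a thermodynamic limit.

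---

A solvable model of correlated fermions represents a universality class only if its low-temperature properties survive the interactions left out of it. Byczuk and Spałek [1] divided interacting fermions into Fermi, Luttinger and statistical spin liquids according to the strength of the forward-scattering singularity. The most singular case leads to the Hatsugai–Kohmoto (HK) Hamiltonian [2], in which two electrons with the same momentum repel with energy $U$. The statistical spin liquid is its $U\to\infty$ limit. For any $U>0$, each singly occupied momentum carries a free spin, and thus an entropy $\ln2$ down to $T=0$. It was proposed in [1] that the remaining interactions can be added to this state perturbatively, as in a Fermi liquid.

Later work has developed this proposal in two directions. The HK model has been put forward as the fixed point of Mott physics [3], and Zhao, La Nave and Phillips [4] concluded from a one-loop analysis that local interactions lead away from it only through pairing. On the other hand, its spin degeneracy is known to be fragile [4,5,6]. The closest result to ours is that of Rickelt, Sedov and Scheurer [7]. They projected a local interaction onto the degenerate ground states, obtained a Heisenberg model in momentum space, and found ferromagnetic, $p$-wave and $d$-wave order. As they note, this first-order treatment requires $\lambda\to0$ before the volume is sent to infinity. It also leaves the entropy intact for an on-site attraction. Ferromagnetic correlations have been seen numerically in short chains as well [8].

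Our aim is to determine the fate of the free spins for a general interaction, with the limits taken in the physical order. We obtain the free energy through second order with a controlled remainder. The second order contains a four-spin term that always favors polarization. It is responsible both for the universal loss of entropy and for the failure of the thermodynamic limit.

We take a periodic lattice of $N=L^d$ sites, set $k_B=1$, and consider

$$
H=\sum_k(\epsilon_kn_k+Un_{k\uparrow}n_{k\downarrow})+\lambda V,\qquad
V=\frac1{2N}\sum_{k_1+k_2=k_3+k_4}v_{1234}\sum_{\sigma\sigma'}c^\dagger_{k_3\sigma}c^\dagger_{k_4\sigma'}c_{k_2\sigma'}c_{k_1\sigma}. \tag{1}
$$

Here $\lambda>0$ and $0<U\le\infty$. For $U=\infty$, $H$ is projected onto states with no doubly occupied $k$. The dispersion $\epsilon_k$ is measured from the chemical potential. It is continuously differentiable, with nonzero gradient wherever $\epsilon_k=0$ or $-U$. The singly occupied region $\Omega=\{-U<\epsilon_k<0\}$ fills a fraction $\nu>0$ of the zone.

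The amplitude $v_{1234}=v_{2143}=v^*_{3412}$ is a trigonometric polynomial that does not vanish identically on $k_1+k_2=k_3+k_4$. This covers every translation-invariant, spin-rotation-invariant two-body interaction of finite range. On-site repulsion and attraction are $v=1$ and $v=-1$.

The interactions fall into two classes. Define the real symmetric kernels

$$
J(k,k')=v(k,k',k',k)=\sum_aj_a\varphi_a(k)\varphi_a(k'),\qquad F(k,k')=v(k,k',k,k')-\tfrac12J(k,k'). \tag{2}
$$

The sum is finite, $j_a\ne0$, and the $\varphi_a$ are orthonormal real trigonometric polynomials. We put $p=1$ if some $j_a$ is positive, and $p=2$ otherwise. A density-density interaction has $p=1$ exactly when it is repulsive at some distance.

Write $\mathrm{Av}$ for an average over momenta, and $\mathrm{Av}_4$ for the average over the $N^3$ quadruples with $k_1+k_2=k_3+k_4$. Let $n_k^0=0,1,2$ for $\epsilon_k\ge0$, $k\in\Omega$ and $\epsilon_k\le-U$, respectively. Set

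$$
\xi_k=\epsilon_k+\lambda\,\mathrm{Av}_{k'}F(k,k')n^0_{k'},\qquad H_k=\xi_kn_k+Un_{k\uparrow}n_{k\downarrow},\qquad
e_*=\mathrm{Av}\min H_k-\tfrac\lambda2\mathrm{Av}\,F(k,k')n^0_kn^0_{k'} . \tag{3}
$$

The same rule applied to $\xi_k$ divides the momenta into sets $\Omega_0,\Omega_1,\Omega_2$ of occupation $0,1,2$. Let $\omega_k^\pm$ be the cost of adding or removing an electron in this ground level, increased by $\delta=\lambda^{3/2}$. The cost is infinite if the process is forbidden. Put $\Delta=\omega^-_{k_1}+\omega^-_{k_2}+\omega^+_{k_3}+\omega^+_{k_4}$.

A *texture* is a set of vectors $\mathbf m_k$ with $|\mathbf m_k|\le\frac12$, vanishing outside $\Omega_1$. Let $\gamma_k$ equal $0$, $\frac12+\mathbf m_k\cdot\boldsymbol\sigma$ and $1$ on $\Omega_0,\Omega_1,\Omega_2$, and let $\bar\gamma_k=1-\gamma_k$. Let $\Gamma=v_{1234}-v_{1243}\Pi$, where $\Pi$ exchanges two spins, and let $h(x)=-x\ln x-(1-x)\ln(1-x)$. The effective free energy is

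$$
\mathcal F[\mathbf m]=\lambda E_1+\lambda^2E_2-T\mathcal S,\qquad
E_1=-\sum_aj_a|\mathrm{Av}\,\varphi_a\mathbf m|^2,\qquad
\mathcal S=\frac1N\sum_{k\in\Omega_1}h\big(\tfrac12-|\mathbf m_k|\big), \tag{4}
$$

$$
E_2=-\frac14\mathrm{Av}_4\,\frac{\mathrm{tr}\,[\Gamma(\gamma_{k_1}\otimes\gamma_{k_2})\Gamma^\dagger(\bar\gamma_{k_3}\otimes\bar\gamma_{k_4})]}{\Delta}. \tag{5}
$$

Our basic result concerns the exact grand potential per site, $f_L$.

**(A)** *For every $t_0$ there are $C$ and $\lambda_0$ such that, for $\lambda<\lambda_0$ and $0\le T\le t_0\lambda^p$,*

$$
\limsup_{L\to\infty}\big|f_L-e_*-\min_{\mathbf m}\mathcal F[\mathbf m]\big|\le C\lambda^{p+1/3}. \tag{6}
$$

We derive (A) first and then turn to its consequences. Below, $C$ is independent of $L$ and $\lambda$, the symbol $o(1)$ refers to $L\to\infty$ at fixed $\lambda$, and $L\ge1/\delta$.

Let $P_k$ project on the ground level of the mode $k$ just specified. Put $Q_k=1-P_k$, $\mathcal N=\sum_kQ_k$ and $H_0=\sum_k(H_k-\min H_k)+\delta\mathcal N$. The gap of a mode is $g_k=\min(|\xi_k|,|\xi_k+U|)$. By the gradient condition, the fraction of modes with $g_k\le\eta$ is at most $C(\eta+1/L)$. Hence $\mathcal N/N\le H_0/(N\eta)+C(\eta+1/L)$. Optimizing $\eta$ on each joint eigenvector of $H_0$ and $\mathcal N$, we find in any state

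$$
q\equiv\langle\mathcal N\rangle/N\le\langle\mathcal N^2\rangle^{1/2}/N\le C\zeta,\qquad \zeta\equiv\lambda+(\langle H_0\rangle/N)^{1/2}. \tag{7}
$$

Wick's theorem is not available for $H_0$, and we use two elementary devices instead. First, let $O_k$ be operators of odd fermion parity on the mode $k$, with $\|O_k\|\le1$. They anticommute for different $k$. The field $\psi_x=N^{-1/2}\sum_kf_ke^{\pm ikx}O_k$ therefore obeys

$$
\|\psi_x\|^2\le\|\{\psi_x,\psi_x^\dagger\}\|\le2\,\mathrm{Av}|f|^2,\qquad \sum_x\psi_x^\dagger\psi_x=\sum_k|f_k|^2O_k^\dagger O_k . \tag{8}
$$

Second, give every mode one of $r$ colors, independently and uniformly. A sum over $r$ *distinct* modes equals $r^r$ times the average, over colorings, of the sum in which the $j$th mode has color $j$. Fields of different colors anticommute exactly, and the colors only alter the bounded weights $f_k$. We always expand $v$ into its finitely many monomials, so that the weights factorize.

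We now split $V$. The terms with $\{k_1,k_2\}=\{k_3,k_4\}$ give, up to $O(1)$,

$$
\frac1{2N}\sum_{kk'}F(k,k')n_kn_{k'}-N\sum_aj_a\mathbf M_a^2,\qquad \mathbf M_a=\mathrm{Av}\,\varphi_a(k)\mathbf S_k ,
$$

where $\mathbf S_k$ is the spin of the mode $k$. The terms with $k_1=k_2$ have the form $N^{-1}\sum_kB^\dagger_{2k}c_{k\sigma'}c_{k\sigma}$, up to phases, with $B_P=\sum_xe^{-iPx}\psi_x\psi'_x$. Parseval's identity gives $\sum_kB^\dagger_{2k}B_{2k}\le CN^2$, so their norm is $O(\sqrt N)$ by the Schwarz inequality. The same holds for $k_3=k_4$. Only $O(N)$ terms, each of size $1/N$, belong to more than one of these groups.

The remaining terms involve four distinct modes. In them we write each fermion operator $O$ as $QOP+POQ+QOQ$. Let $V_+$ be the part in which all four factors are of the first kind. Put $V_-=V_+^\dagger$ and $V_4=V_++V_-$, and call the rest $V_{\rm m}$.

After coloring, each piece of $V_{\rm m}$ can be ordered as $\sum_xA_x^\dagger A'_x$. Here $A_x$ and $A'_x$ are products of $r$ and $4-r$ fields, with $1\le r\le3$, all built from operators satisfying $O=OQ$. Split each field into a soft part ($g_k\le\eta$) and a hard part, with $\eta\ge\lambda$, in the spirit of [9]. If a product contains a hard field, move that field to the right. Then (7) and (8) give

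$$
\sum_x\langle A_x^\dagger A_x\rangle\le CN(\zeta^2/\eta+\eta^{r-1}\zeta).
$$

With $\eta=\zeta^{1/r}$ this is $CN\zeta^{2-1/r}$. Since $\zeta$ is bounded, the Schwarz inequality yields $|\langle V_{\rm m}\rangle|\le CN\zeta^{4/3}$.

Expanding the $F$ term about $n^0$ produces (3), together with a quadratic remainder that is at most $CN\zeta^2$ by (7). The added term $\delta\mathcal N$ costs at most $CN\lambda^{3/2}\zeta$. Thus, in every state,

$$
\frac{\langle H\rangle}N=e_*+\frac{\langle H_0+\lambda V_4\rangle}N-\lambda\sum_aj_a\langle\mathbf M_a^2\rangle+O(\lambda\zeta^{4/3})+o(1). \tag{9}
$$

To eliminate $V_4$ we need a bound on the product of two vertices. For $\ell=3$ or $4$, let

$$
Y=N^{-\ell/2}\sum_xe^{ik_0x}\sum_{k_1,\dots,k_\ell\ \rm distinct}\ \prod_{j=1}^\ell f_j(k_j)e^{\pm ik_jx}O^j_{k_j},\qquad |f_j|\le1,\quad \mathrm{Av}|f_j|^2\le\kappa^2 .
$$

Let $Y'$ be another such operator, with constant $\kappa'$. Denote by $(YY')_r$ the part of the product in which exactly $r$ modes are shared. Clearly $(YY')_0=(-1)^\ell(Y'Y)_0$. For $r\ge1$ we claim that

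$$
\|(YY')_r\|\le CN(\kappa\kappa')^{\ell-1}. \tag{10}
$$

If moreover $r<\ell$ and all factors of $Y$ satisfy $O=OQ$, then

$$
|\langle(YY')_r\rangle|+|\langle(Y'Y)_r\rangle|\le CN\sqrt q\,\kappa'^{\,\ell-1}. \tag{11}
$$

To see this, fix which factors share a mode, and color the $2\ell-r$ distinct modes. The result is $\pm\sum_{k_1\dots k_r}Z'DZ$. Here $D$ is an even operator on the shared modes with $\|D\|\le1$, and

$$
Z=N^{-r/2}\prod_{i\le r}f_i(k_i)\sum_xe^{i(k_0\pm k_1\pm\dots\pm k_r)x}\Psi_x ,
$$

where $\Psi_x$ is the product of the $\ell-r$ unshared fields of $Y$. The operator $Z'$ is formed likewise from $Y'$. The three factors act on different colors, so their order affects only the sign. Parseval's identity in $k_1$ gives

$$
\sum_{k_1\dots k_r}Z^\dagger Z\le\kappa^{2(r-1)}\sum_x\Psi_x^\dagger\Psi_x\le CN\kappa^{2(\ell-1)},
$$

and the analogous bound holds for $\sum Z'Z'^\dagger$. The Schwarz inequality proves (10). In the case of (11), Eq. (8) gives $\sum_x\Psi_x^\dagger\Psi_x\le C\mathcal N$, which supplies the factor $\sqrt q$.

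We can now perform a Schrieffer–Wolff rotation [10]. We control it along its flow, as is done for the dilute Fermi gas [11]. Let $X_+$ be $V_+$ with each term divided by its $\Delta$, and let $X=X_+-X_+^\dagger$. Then $[H_0,X]=V_4$. Since $1/\Delta=\int_0^\infty e^{-\tau\Delta}d\tau$, the operator $X_+$ is an integral of vertices with

$$
\kappa(\tau)^2=\mathrm{Av}\,e^{-\tau(g_k+\delta)}\le Ce^{-\tau\delta}\Big(\frac1{1+\tau}+\frac1L\Big),\qquad
\int\kappa^3d\tau\le C,\qquad\int\kappa^2d\tau\le C\ln\frac1\lambda . \tag{12}
$$

With any one momentum of a quadruple held fixed, the average of $1/\Delta$ over the others is at most $\int\kappa^4d\tau\le C$. In particular $|E_2|\le C$.

Let $X_k$ be the part of $X$ that involves the mode $k$. It consists of terms $O_k\int d\tau\,e^{-\tau\omega_k}N^{-1/2}Y$ with $\ell=3$. By (10), $\|Y\|^2\le\|\{Y,Y^\dagger\}\|\le CN\kappa^4$, so $\|X_k\|\le C\ln(1/\lambda)$. An even operator on the mode $k$ commutes with $X-X_k$. Hence any product $O$ of at most four even single-mode operators of norm at most one satisfies

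$$
\|e^{-uX}Oe^{uX}-O\|\le C\lambda\ln(1/\lambda),\qquad|u|\le\lambda . \tag{13}
$$

Next, $[V_+,X_+]=0$, because $(QOP)(QO'P)=0$ on a shared mode. Therefore $[V_4,X]=[V_-,X_+]+\text{h.c.}$, which has norm at most $CN$ by (10) and (12). By (11), its terms with $r=1,2,3$ contribute at most $CN\sqrt q$ to any expectation value. Every term of $(X_+V_-)_4$ contains a factor $Q_k$, so this part contributes at most $CNq$.

What remains is $(V_-X_+)_4$, in which four modes are excited and then restored. Each mode supplies $P_kc^\dagger_{k\sigma'}c_{k\sigma}P_k$ or $P_kc_{k\sigma}c^\dagger_{k\sigma'}P_k$. These equal $P_k$ times the entries of $\gamma_k$ or $\bar\gamma_k$, with $\mathbf m_k$ replaced by $\mathbf S_k$. The amplitude connecting two unordered pairs of modes is $\Gamma/N$. Replacing the factors $P_k$ by one costs at most $CNq$. We obtain

$$
\langle[V_4,X]\rangle=-2N\langle E_2[\mathbf S]\rangle+O(N\sqrt q), \tag{14}
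$$

where $E_2[\mathbf S]$ is (5) restricted to distinct momenta. For a texture, this restriction changes $E_2$ by $o(1)$.

For $\rho_u=e^{uX}\rho e^{-uX}$, Taylor's formula reads

$$
\langle H_0\rangle_{\rho_u}=\langle H_0+uV_4\rangle_\rho+\int_0^u(u-u')\langle[V_4,X]\rangle_{\rho_{u'}}du' . \tag{15}
$$

By (13), both $q$ and $\langle E_2[\mathbf S]\rangle$ change by $O(\lambda\ln(1/\lambda))$ along the flow. Hence

$$
\langle H_0+\lambda V_4\rangle_\rho=\langle H_0\rangle_{\rho_\lambda}+\lambda^2N\langle E_2[\mathbf S]\rangle_\rho+O\big(\lambda^2N\sqrt{q+\lambda\ln(1/\lambda)}\,\big). \tag{16}
$$

It remains to replace the spin operators by a texture. We show that every state $\rho$, with von Neumann entropy $S(\rho)$, gives rise to a random texture such that

$$
\langle E_i[\mathbf S]\rangle=\mathbb E\,E_i[\mathbf m]+o(1)\quad(i=1,2),\qquad S(\rho)/N\le\mathbb E\,\mathcal S[\mathbf m]+Cq^{3/4}+o(1). \tag{17}
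$$

In $E_1[\mathbf S]$ only the modes of $\Omega_1$ are kept. The idea of measuring a few randomly chosen spins is taken from [12,13]. Here it has to cope with the constraint $k_1+k_2=k_3+k_4$.

Put each mode of $\Omega_1$ in a set $A$ independently, with probability $\alpha=N^{-1/8}$. On each mode of $A$, measure one of the three spin components, chosen at random. Let $y$ record all choices and outcomes. Define $\mathbf m_k=0$ on $A$, and $\mathbf m_k=\langle\mathbf S_k\rangle_y$ elsewhere in $\Omega_1$.

Discarding $A$ and conditioning on its outcomes lowers the entropy by at most $|A|\ln12$. By subadditivity, what is left is at most the sum of the single-mode entropies. Each of these exceeds its term in $\mathcal S$ by at most $h(q_k)+q_k\ln3\le Cq_k^{3/4}$, where $q_k=\langle Q_k\rangle_y$. Concavity gives the entropy bound in (17).

For the energies we use the Gowers norm [14], defined by $\|w\|_\square^4=\sum_x|\hat w(x)|^4$ with $\hat w(x)=\mathrm{Av}\,w_ke^{ikx}$. The Hölder and Parseval relations give

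$$
\Big|\mathrm{Av}_4\prod_jw_j(k_j)\Big|\le\prod_j\|w_j\|_\square,\qquad |\mathrm{Av}\,w|\le\|w\|_\square\le(\mathrm{Av}|w|^2)^{1/2}. \tag{18}
$$

After the $\tau$ representation and coloring, $E_i[\mathbf S]$ is a superposition of monomials of total weight at most $C/\delta$. In each monomial only one spin component occurs at each $k$. These components commute, so we may regard them as classical random variables $z_k$.

Let $z'_k$ equal $z_k$ outside $A$ and zero on $A$. Let $z''_k=3z_k/\alpha$ if $k\in A$ and the relevant component was the one chosen, and let $z''_k=0$ otherwise. Measuring other components inside $A$ does not affect the joint law of $z'$ and $z''$. We may therefore compute that law by drawing $z$ first and making the choices afterwards. Given $z$, the variables $z''_k-z_k$ are independent, centered and bounded by $3/\alpha$. Thus, for any weight $|f|\le1$,

$$
\mathbb E\|f(z''-z)\|_\square^4\le\frac C{\alpha^4N}=o(1),\qquad \mathbb E\|f(z'-z)\|^4_\square\le\mathbb E(|A|/N)^2=o(1).
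$$

In the actual measurement, $z''$ is a function of $y$, while $\mathbb E[z'|y]$ is the relevant component $m$ of the texture. Jensen's inequality gives $\mathbb E\|f(m-z'')\|^4_\square\le\mathbb E\|f(z'-z'')\|_\square^4=o(1)$. By (18), $z$ can be replaced by $m$ in every monomial, which proves (17).

We now assemble the proof of (A). The maximally mixed ground state of $H_0$ has $\zeta=\lambda$, $\langle V_4\rangle=0$ and $\langle\mathbf M_a^2\rangle=O(1/N)$. Using it as a trial state in (9), we see that the Gibbs state has $\langle H\rangle/N\le e_*+C\lambda^p$. Equation (15) at $u=2\lambda$ gives $\langle H_0+\lambda V_4\rangle\ge\frac12\langle H_0\rangle-C\lambda^2N$. The exchange term in (9) is $O(\lambda)$ for $p=1$ and nonnegative for $p=2$. Also, $\lambda\zeta^{4/3}\le\theta\zeta^2+C_\theta\lambda^3$ for every $\theta>0$. In the Gibbs state, for large $L$, it follows that

$$
\zeta\le C\lambda^{p/2},\qquad\langle\mathbf M_a^2\rangle\le C\lambda^{p-1}. \tag{19}
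$$

The modes outside $\Omega_1$ contribute at most $C\mathcal N/N$ to each component of $\mathbf M_a$. By (7) and (19), deleting them changes the exchange term by $O(\lambda^{p+1/2})$. Combining (9), (16) and (17), and dropping $\langle H_0\rangle_{\rho_\lambda}\ge0$, we get the lower bound

$$
f_L\ge e_*+\mathbb E\,\mathcal F[\mathbf m]-C\lambda^{p+1/3}-o(1). \tag{20}
$$

For the upper bound, let $\mathbf m$ minimize $\mathcal F$. Comparison with the zero texture gives $|\mathrm{Av}\,\varphi_a\mathbf m|^2\le C\lambda^{p-1}$. Let $\rho^0$ be the product state on the ground space of $H_0$ with $\langle\mathbf S_k\rangle=\mathbf m_k$, and take $\rho=e^{-\lambda X}\rho^0e^{\lambda X}$. This state has entropy $N\mathcal S[\mathbf m]$ and $\langle H_0\rangle_{\rho_\lambda}=0$. Applying (15) to $\rho^0$ with $u=-\lambda$ shows that it has $\zeta\le C\lambda$. By (13), $\langle\mathbf M_a^2\rangle^{1/2}$ and $\langle E_2[\mathbf S]\rangle$ differ from their values in $\rho^0$ by $O(\lambda\ln(1/\lambda))$. Then (9) and (16) give $f_L\le e_*+\mathcal F[\mathbf m]+C\lambda^{p+1/3}+o(1)$. This completes the proof of (A).

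We turn to the entropy per site $s$, the quantity that distinguishes the statistical spin liquid. Put $T=t\lambda^p$. Let $s_+(t)$ and $s_-(t)$ be the upper and lower limits of $s$ as first $L\to\infty$ and then $\lambda\to0$.

**(B)** *In all cases $s_\pm(t)\to\nu\ln2$ as $t\to\infty$. On the other hand, $s_\pm(t)\to0$ as $t\to0$ in each of the following cases:*

*(i) $U<\infty$, with any interaction;*

*(ii) $U=\infty$ and $p=1$;*

*(iii) $U=\infty$ and $v=-1$, where $\epsilon_k$ is even and attains its maximum, which is positive, at a single point.*

Thus $\lambda^p$ is the precise scale on which the free spins disappear. Since $s$ increases with $T$, the residual entropy in these cases tends to zero with $\lambda$, although it equals $\nu\ln2$ at $\lambda=0$.

To prove (B), let $\mathbf m^T$ minimize $\mathcal F$ at temperature $T$. Concavity of $f_L$ in $T$, together with (6), gives

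$$
\mathcal S[\mathbf m^{T/2}]-C\lambda^{1/3}/t-o(1)\le s\le\mathcal S[\mathbf m^{2T}]+C\lambda^{1/3}/t+o(1). \tag{21}
$$

It therefore suffices to study the minimizers. Comparison with $\mathbf m=0$ gives $\mathcal S[0]-C/t\le\mathcal S[\mathbf m^T]\le\mathcal S[0]$, with $C$ independent of $t$. This proves the first assertion.

Consider next $U<\infty$ and $p=2$. Let $a_k=\frac12-|\mathbf m^T_k|$ on $\Omega_1$ and $a_k=0$ elsewhere. We use this unsaturated part of each spin to form a new texture,

$$
\mathbf m'_k=\mathbf m_k^T+a_k\cos(kR+\phi)\,\hat{\mathbf z}, \tag{22}
$$

where $R$ is a uniformly random lattice vector and $\phi$ is a uniformly random phase. At distinct momenta, the product of one, two or three of the cosines has mean zero. Hence the mean of $E_1$ is unchanged up to $o(1)$, and in $E_2$ only the quartic term survives.

When $k_1+k_2=k_3+k_4$, the product of the four cosines has mean at least $\frac18$. Its coefficient in the trace is $a_{k_1}a_{k_2}a_{k_3}a_{k_4}\,\mathrm{tr}\,\Gamma\Gamma^\dagger$, because $\sigma^z\otimes\sigma^z$ commutes with $\Gamma$ and squares to one. Moreover,

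$$
\mathrm{tr}\,\Gamma\Gamma^\dagger=|v_{1234}+v_{1243}|^2+3|v_{1234}-v_{1243}|^2\ge2|v_{1234}|^2 ,
$$

and $\Delta\le5U$ when all four momenta lie in $\Omega_1$. So (22) lowers the energy on average, whatever the sign of the interaction. Since $\mathbf m^T$ is a minimizer, this gain cannot exceed $T\ln2$:

$$
\mathrm{Av}_4\,a_{k_1}a_{k_2}a_{k_3}a_{k_4}|v_{1234}|^2\le80\,U\,t\ln2+o(1). \tag{23}
$$

Let $b(\theta)$ be the fraction, by volume, of momentum-conserving quadruples with $|v|^2\le\theta$. It tends to zero with $\theta$, because $v$ is a nonzero trigonometric polynomial. Since $\mathrm{Av}_4\prod_ja_{k_j}=\|a\|_\square^4\ge(\mathrm{Av}\,a)^4$, Eq. (23) implies

$$
(\mathrm{Av}\,a)^4\le b(\theta)+80\,Ut\ln2/\theta+o(1).
$$

Letting $t\to0$ and then $\theta\to0$ forces $\mathrm{Av}\,a\to0$. Finally, $\mathcal S[\mathbf m^T]\le h(\mathrm{Av}\,a)$ by concavity, and the claim follows.

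For $p=1$ and any $U$, we regard textures as step functions on $\Omega$ and use the measure $d^dk/(2\pi)^d$. The set $|\mathbf m|\le\frac12$ is weakly compact, and continuous textures are dense in it. The form $(\mathbf m,J\mathbf m)$ is weakly continuous, and the concave functional $\mathcal S$ is weakly upper semicontinuous. Hence (6) gives, in the same iterated limit,

$$
\frac{f_L-e_*}\lambda\longrightarrow\min_{\mathbf m}\Big[-(\mathbf m,J\mathbf m)-t\int_\Omega h\big(\tfrac12-|\mathbf m|\big)\Big]. \tag{24}
$$

As $t\to0$, every weak limit of minimizers maximizes $(\mathbf m,J\mathbf m)$. This maximum is positive, because some $j_a>0$ and the $\varphi_a$ are linearly independent on the open set $\Omega$. The field $J\mathbf m$ is then a nonzero trigonometric polynomial, so it is nonzero almost everywhere. The first variation gives $\mathbf m=J\mathbf m/(2|J\mathbf m|)$. The limit is thus saturated and has $\mathcal S=0$. Upper semicontinuity completes cases (i) and (ii).

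Equation (24) also determines the magnetization. We have $h(\frac12-x)<\ln2-2x^2$ for $x\neq0$, with agreement to second order in $x$. Hence $\mathbf m=0$ is the minimizer exactly when $t\ge j_{\max}/2$, where $j_{\max}$ is the top eigenvalue of $J$ on $L^2(\Omega)$.

For on-site repulsion, $j_{\max}=\nu$ and the minimizers are constant, by Jensen's inequality. By (20) and compactness, the random texture of the Gibbs state concentrates on these minimizers. Then (17) gives, for the total spin in the exact Gibbs state,

$$
\langle\mathbf S_{\rm tot}^2\rangle/N^2\longrightarrow(\nu m)^2,\qquad 2m=\tanh(\nu m/t), \tag{25}
$$

where $m$ is the largest root. A weak Hubbard repulsion therefore turns the statistical spin liquid into a ferromagnet, with $T_c=\nu\lambda/2$ to leading order.

In case (iii) the quartic term is absent, since a virtual pair can only go from $\Omega_1$ to $\Omega_0$. Now $\Gamma$ is $-2$ times the singlet projector, so $E_2=-\mathrm{Av}_4(\frac14-\mathbf m_{k_1}\cdot\mathbf m_{k_2})/\Delta$. By (12), the tail of its $\tau$ integral is uniformly small, while for bounded $\tau$ the Riemann sums converge uniformly in $\mathbf m$. Up to a constant, $E_2$ therefore tends to the weakly continuous form

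$$
K[\mathbf m]=\int_0^\infty d\tau\sum_xG_\tau(x)^2\,\boldsymbol\mu_\tau(x)\cdot\boldsymbol\mu_\tau(x),\qquad
G_\tau(x)=\int_{\epsilon>0}e^{-\tau\epsilon_k-ikx},\quad\boldsymbol\mu_\tau(x)=\int_\Omega e^{\tau\epsilon_k+ikx}\mathbf m_k . \tag{26}
$$

Let $B[\mathbf m]$ be the same expression with $|\boldsymbol\mu_\tau|^2$ in place of $\boldsymbol\mu_\tau\cdot\boldsymbol\mu_\tau$. Since $G_\tau$ is real and even, $K[\mathbf m]=B[\mathbf m^{\rm even}]-B[\mathbf m^{\rm odd}]$, where parity refers to $k\to-k$.

The form $B$ is positive definite. Indeed, $G_\tau(x)$ and $\boldsymbol\mu_\tau(x)$ are entire in $\tau$, and $|G_\tau(x)/G_\tau(0)|\to1$ as $\tau\to-\infty$ because the maximum of $\epsilon$ is unique. Thus $B[\mathbf m]=0$ forces $\boldsymbol\mu_0(x)=0$ for all $x$, that is, $\mathbf m=0$.

Odd textures have $E_1=0$, and all others have $E_1\ge0$. As $t\to0$, weak limits of minimizers therefore minimize $K$. They must be odd and must maximize $B$ among odd textures. By strict convexity of $B$, they are saturated. This proves (iii), and it shows that the on-site attraction selects an odd-parity magnet.

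Some restriction at $U=\infty$ is unavoidable. If every momentum is singly occupied, then $E_2=0$, and for $p=2$ the zero texture minimizes $\mathcal F$ at every $t$.

The Mott insulator at finite $U$ displays the instability in its strongest form. Let $W=\max\epsilon-\min\epsilon$ be the bandwidth.

**(C)** *Suppose that $-U<\epsilon_k<0$ for all $k$, that $2W<U<\infty$, and that $v=-1$. Then, for small $\lambda$ and $T\le\lambda^2$,*

$$
\liminf_{L\ \rm odd}f_L-\limsup_{L\ \rm even}f_L\ \ge\ \frac{\lambda^2(U^2-4W^2)}{64\,U(U^2-W^2)}-T\ln2-C\lambda^{7/3}. \tag{27}
$$

*In particular, for every sufficiently small fixed $\lambda>0$, the ground-state energy per site has no limit as $L\to\infty$.*

Here $e_*=\mathrm{Av}\,\epsilon-\lambda/4$ converges, and $E_1\ge0$. With $\mathbf w=2\mathbf m$, Eq. (5) becomes

$$
E_2=-\frac1{16}\mathrm{Av}_4\frac{(1-\mathbf w_{k_1}\cdot\mathbf w_{k_2})(1-\mathbf w_{k_3}\cdot\mathbf w_{k_4})}{2U+\epsilon_{k_3}+\epsilon_{k_4}-\epsilon_{k_1}-\epsilon_{k_2}}+O(\delta).
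$$

The numerator is nonnegative and symmetric under exchange of the two pairs. After symmetrization, the inverse denominator lies between $1/(2U)$ and $U/[2(U^2-W^2)]$. The average of the numerator is

$$
I=1-2|\hat{\mathbf w}(0)|^2+\sum_x|\hat{\mathbf w}(x)\cdot\hat{\mathbf w}(x)|^2 . \tag{28}
$$

For even $L$, take $R=(L/2,0,\dots,0)$ and $\mathbf w_k=e^{ikR}\hat{\mathbf z}=\pm\hat{\mathbf z}$. Then $E_1=0$ and $I=2$, so $\min\mathcal F\le-\lambda^2/(16U)+O(\lambda^2\delta)$.

For odd $L$, no $x\ne0$ equals $-x$. Since $|\hat{\mathbf w}(x)|=|\hat{\mathbf w}(-x)|$ and $\sum_x|\hat{\mathbf w}(x)|^2\le1$, we have $|\hat{\mathbf w}(x)|^2\le\frac12$ for all $x\ne0$. Hence

$$
I\le1-2|\hat{\mathbf w}(0)|^2+|\hat{\mathbf w}(0)|^4+\tfrac12\le\tfrac32,\qquad
\min\mathcal F\ge-\frac{3\lambda^2U}{64(U^2-W^2)}-T\ln2-O(\lambda^2\delta).
$$

Together with (6), these two bounds prove (27). In the favorable texture, up and down spins occupy alternate momenta. In real space, every site then forms a bond with the site halfway around the lattice. The infinite range of the HK term allows such a bond, but only for even $L$ can the sites be paired off in this way.

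In summary, the charge and spin sectors of the HK model respond very differently to short-range interactions. By (7) and (19), all but a fraction $O(\lambda^{p/2})$ of the momenta keep their HK occupation, which agrees with the robustness of the charge structure emphasized in [4]. The spin entropy, however, is lost at $T\sim\lambda$ or $T\sim\lambda^2$, far above an exponentially small pairing scale. In the cases listed in (B), the state proposed as a third universality class in [1] thus describes an intermediate range of temperatures rather than a stable low-temperature phase.

Several questions remain open. We have not shown that the residual entropy is exactly zero at fixed $\lambda$. Nor have we determined the singularities of the Green function, or excluded pairing at still lower temperatures. For $U=\infty$ and a general interaction with $p=2$, Eq. (6) holds, but we have not classified its minimizers.

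**References**

1. K. Byczuk and J. Spałek, *Universality Classes, Statistical Exclusion Principle and Properties of Interacting Fermions*, arXiv preprint (November 1994).
2. Y. Hatsugai and M. Kohmoto, J. Phys. Soc. Jpn. **61**, 2056 (1992).
3. E. W. Huang, G. La Nave and P. W. Phillips, arXiv:2103.03256.
4. J. Zhao, G. La Nave and P. W. Phillips, arXiv:2304.04787.
5. K. Yang, Phys. Rev. B **103**, 024529 (2021).
6. D. Manning-Coe and B. Bradlyn, Phys. Rev. B **108**, 165136 (2023).
7. K. Rickelt, D. Sedov and M. S. Scheurer, arXiv:2604.18684.
8. Y.-X. Wang and Y. Zhong, arXiv:2607.13434.
9. G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).
10. J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).
11. M. Falconi, E. L. Giacomelli, C. Hainzl and M. Porta, Ann. Henri Poincaré **22**, 2283 (2021).
12. F. G. S. L. Brandão and A. W. Harrow, arXiv:1310.0017.
13. T. Bergamaschi, arXiv:2210.08680.
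14. W. T. Gowers, Geom. Funct. Anal. **8**, 529 (1998).
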